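\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OS}{\mathcal{O}_{K,S}^{*}}
\newcommand{\hS}{h_{\bar S}}

\title[GREATEST COMMON DIVISORS AND MULTIPLICATIVE DEPENDENCE]{GREATEST COMMON DIVISORS FOR POWERS OF SUMS OF ALMOST UNITS AND APPLICATIONS TO MULTIPLICATIVE DEPENDENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the greatest common divisor of arbitrary powers of two sums of almost $S$-units of very different heights. We apply this to a problem of Bilu and Luca, and classify, for every $m$, the multiplicatively dependent $m$-tuples in the sumset of two finitely generated multiplicative groups with finite intersection. The answer they conjectured has to be enlarged for every $m\geq4$. We also show that, for a large class of linear recurrence sequences of arbitrary order, any $s$ terms with distinct large indices are multiplicatively independent. The proofs use the method of Vojta and Faltings, and do not depend on the $abc$ conjecture.
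\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Gamma,\Delta\subset\bar\Q^{*}$ be finitely generated groups with finite intersection. Bilu and Luca \cite{BL} recently posed the problem of classifying, up to finitely many exceptions, the multiplicatively dependent $m$-tuples of nonzero elements of $\Gamma+\Delta$. For $m=2$ they obtained the following answer.

\begin{Th}[Bilu, Luca \cite{BL}]
Let $(x_1,y_1),(x_2,y_2)\in\Gamma\times\Delta$ be such that $x_1+y_1$ and $x_2+y_2$ are nonzero and multiplicatively dependent. Apart from finitely many cases, $x_1/x_2=y_1/y_2$ is a root of unity.
\end{Th}

They treated $m=3$ under a weak form of the $abc$ conjecture, and conjectured an answer for general $m$. We solve the problem for all $m$.

The difficulty is that the exponents in a relation are not bounded in advance, so a large sum might share most of its divisor with a high power of a small one. Our first theorem excludes this. We state it for almost units in the sense of Xiao \cite{Xi}, with a slightly different normalization. Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones.

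\begin{Def}
For $\mathbf x\in(K^*)^t$, put $\hS(\mathbf x)=\sum_{i=1}^t\sum_{v\notin S}\big|\log|x_i|_v\big|$. We call $\mathbf x$ an \emph{almost $(S,\delta)$-unit} if $\hS(\mathbf x)\leq\delta h(\mathbf x)$.
\end{Def}

The height $h$ and the prime-to-$S$ greatest common divisor $\gcd_S$ are defined in Section \ref{heights}.

\begin{Th}\label{gcd}
Let $t\geq1$ and $\epsilon>0$. There is a $\delta>0$ with the following property. Let $\mathbf x,\mathbf y\in(K^*)^t$ be almost $(S,\delta)$-units with $1+h(\mathbf y)\leq\delta h(\mathbf x)$, and suppose that $a=x_1+\cdots+x_t$ and $b=y_1+\cdots+y_t$ are nonzero. Then
$$\log\gcd\nolimits_S(a^k,b^l)\leq\epsilon\max\{k\,h(\mathbf x),\ l\,(1+h(\mathbf y))\}$$
for all positive integers $k$ and $l$.
\end{Th}

The inequality behind it, Theorem \ref{core}, also covers sums of comparable height. It leads to a bound on the exponents of multiplicative relations.

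\begin{Th}\label{lattice}
Let $\Gamma\subset\bar\Q^*$ be finitely generated and let $s,t\geq1$. As $a_1,\ldots,a_s$ run over all nonzero sums of at most $t$ elements of $\Gamma$, only finitely many lattices
$$\{(k_1,\ldots,k_s)\in\Z^s:\ a_1^{k_1}\cdots a_s^{k_s}\in\Gamma\}$$
occur.
\end{Th}

We return to $\Gamma+\Delta$. A tuple of nonzero numbers is \emph{minimally dependent} if it is multiplicatively dependent and no proper subtuple is. It suffices to classify these tuples.

\begin{Def}
A \emph{cyclotomic binomial} is an expression $\xi X^n+\eta Y^n$, where $n$ is a nonzero integer and $\xi,\eta$ are roots of unity. Suppose that cyclotomic binomials $B_i=\xi_iX^{n_i}+\eta_iY^{n_i}$ satisfy an identity
$$B_1^{k_1}\cdots B_p^{k_p}=(XY)^w$$
with nonzero integers $k_i$. We call $(B_1,\ldots,B_p)$ \emph{balanced} if there is such an identity with $w=0$, and \emph{twisted} if there is one with $w\neq0$. Its \emph{value} at a point $(a,b)$ is the tuple of pairs $(\xi_ia^{n_i},\eta_ib^{n_i})$, $1\leq i\leq p$.
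\end{Def}

\begin{Th}\label{class}
Let $\Gamma,\Delta\subset\bar\Q^*$ be finitely generated groups with finite intersection, and let $m\geq2$. There are a finite set $\mathcal B$ of cyclotomic binomials and a finite set $\mathcal E\subset\Gamma\times\Delta$ with the following property. All but finitely many tuples $((x_i,y_i))_{i}\in(\Gamma\times\Delta)^m$ whose sums $x_i+y_i$ are minimally dependent are, after a permutation, of one of the following forms.
\begin{enumerate}[(i)]
\item The value, at a point of $\Gamma\times\Delta$, of a balanced tuple with entries in $\mathcal B$.
\item A list of $r\geq0$ pairs from $\mathcal E$, followed by the values at points $(a_j,b_j)\in\Gamma\times\Delta$ of $q\geq1$ twisted tuples with entries in $\mathcal B$, where
$$x_1+y_1,\ \ldots,\ x_r+y_r,\ a_1b_1,\ \ldots,\ a_qb_q$$
are multiplicatively dependent.
\end{enumerate}
Conversely, in (i) and (ii) the sums are multiplicatively dependent whenever they are nonzero.
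\end{Th}

For $m=3$ this gives the classification of \cite[Theorem 1.5]{BL} with no appeal to $abc$; see Corollary \ref{three}. Conjecture 1.6 of \cite{BL} has the same two alternatives as Theorem \ref{class}. Up to roots of unity, however, it allows only the balanced tuples
\begin{equation}\label{canon}
X-Y,\ X-\zeta Y,\ \ldots,\ X-\zeta^{p-2}Y,\ X^{p-1}-Y^{p-1}\qquad(\zeta\text{ of order }p-1),
\end{equation}
and only the twisted tuples obtained from these by inverting both terms in some of the entries after the first. This list is too short.

\begin{Ex}
Let $m\geq4$, $\Gamma=\langle2\rangle$, $\Delta=\langle-1,3\rangle$, and $x=2^n$, $y=3^n$ with $n\geq2$. Consider the $m$ sums
$$x-y,\quad x+y,\quad x^2+y^2,\quad\ldots,\quad x^{2^{m-3}}+y^{2^{m-3}},\quad x^{2^{m-2}}-y^{2^{m-2}}.$$
The first $m-1$ are pairwise coprime integers of absolute value greater than $1$, and their product is the last. So the sums are minimally dependent. No three of the first summands have the same absolute value, which rules out \eqref{canon}. All of them exceed $1$ in absolute value, which rules out the twisted tuples derived from \eqref{canon}. Hence \cite[Conjecture 1.6]{BL} fails for every $m\geq4$.
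\end{Ex}

Our second application concerns linear recurrence sequences
\begin{equation}\label{lrs}
u(n)=\sum_{\rho=1}^{d}p_\rho(n)\alpha_\rho^n,
\end{equation}
with distinct roots $\alpha_\rho\in\bar\Q^*$ and nonzero polynomials $p_\rho$ over $\bar\Q$. The sequence is \emph{simple} if all $p_\rho$ are constant, and \emph{nondegenerate} if no quotient of two distinct roots is a root of unity.

\begin{Def}
We call $u$ \emph{admissible} if there is a homomorphism $\varphi:\langle\alpha_1,\ldots,\alpha_d\rangle\to\R$ such that the quotients of those roots at which $\varphi$ is smallest generate an infinite cyclic group.
\end{Def}

For $d\geq2$, this holds whenever the quotients of the roots generate a torsion-free group. It also holds whenever $u$ is nondegenerate and its roots form a full set of conjugates over some number field (Lemma \ref{adm}).

\begin{Th}\label{rec}
Let $u$ be admissible, let $\Gamma\subset\bar\Q^*$ be finitely generated, and let $s\geq1$. There are only finitely many tuples $0\leq n_1<\cdots<n_s$ such that the $u(n_i)$ are nonzero and
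$$u(n_1)^{k_1}\cdots u(n_s)^{k_s}\in\Gamma$$
for some integers $k_1,\ldots,k_s$ with $k_s\neq0$.
\end{Th}

We do not assume that $u$ is simple or that it has a dominant root.

\begin{Ex}
Some hypothesis on torsion is needed. Let $u(n)=F_n^2-1$, where $F_n$ is the $n$th Fibonacci number. Then $u(n)=F_{n-1}F_{n+1}$ for odd $n$ and $u(n)=F_{n-2}F_{n+2}$ for even $n$. So $u(n)u(n+2)=u(n-1)u(n+3)$ for all even $n\geq4$. This sequence is degenerate. We do not know whether Theorem \ref{rec} holds for every nondegenerate sequence with $d\geq2$.
\end{Ex}

\subsection{Background}
The model for inequalities such as Theorem \ref{gcd} is the following result.

\begin{Th}[Bugeaud, Corvaja, Zannier \cite{BCZ}]
If $a,b\geq2$ are multiplicatively independent integers, then $\log\gcd(a^n-1,b^n-1)=o(n)$.
\end{Th}

It was extended to values of coprime polynomials at $S$-units by Corvaja and Zannier \cite{CZ} in two variables, and by Levin \cite{Le19} in general. Grieve and Wang \cite{GW} allowed coefficients of small height, and Xiao \cite{Xi} allowed almost units as arguments. All of these results concern polynomials of bounded degree. They do not reach the main case of Theorem \ref{gcd}, in which $k=1$ and $l$ is about $h(\mathbf x)/h(\mathbf y)$.

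Multiplicative relations with fixed exponents among the terms of a binary recurrence were studied by Luca and Ziegler \cite{LZ}. For arbitrary order and arbitrary exponents, the general result so far is a counting estimate.

\begin{Th}[B\'erczes, Hajdu, Ostafe, Shparlinski \cite{BHOS}]\label{bhos}
Let $u$ be a simple nondegenerate integer linear recurrence of order $d\geq2$. The number of integer tuples in $(M,M+N]^s$ for which $u(n_1),\ldots,u(n_s)$ are minimally dependent is at most $N^{s(1-1/(4d-3))+o(1)}$, uniformly in $M\geq0$.
\end{Th}

For admissible $u$ and distinct indices, Theorem \ref{rec} replaces this bound by a constant. For all the sequences in Theorem \ref{bhos}, Corollary \ref{count} lowers the exponent to $\lfloor s/2\rfloor$.

We use the method of Vojta \cite{Vo} and Faltings \cite{Fa}, in which one works with many points that lie in a narrow cone of a finitely generated group. The auxiliary polynomial vanishes along a locus of codimension two in each factor separately. This device appears in Levin's proof \cite{Le26} of Vojta's conjecture for blowups of abelian surfaces. Here each point may itself consist of two parts of very different heights. Our results are ineffective.

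In December 2026, proofs of Vojta's conjecture with truncated counting functions were announced by Alp\"oge and a collaborator, and by OpenAI \cite{OAI}; see \cite[Section 1]{Le26}. That conjecture contains $abc$. It would therefore give the case $m=3$ by \cite{BL}, and it should give another route to Theorem \ref{core}. We make no use of these announcements. To our knowledge, Theorems \ref{lattice} and \ref{rec}, and Theorem \ref{class} for $m\geq4$, have not been stated before, even conditionally.

Section 3 contains the Diophantine approximation argument. Sections 4 and 5 treat sumsets and linear recurrences.

\section{Preliminaries}

\subsection{Absolute values and heights}\label{heights}
The absolute values $|\cdot|_v$ of $K$ are normalized so that the product formula holds and heights are absolute. For $\mathbf y\in K^t$ we put $|\mathbf y|_v=\max_i|y_i|_v$ and
$$h(\mathbf y)=\sum_v\log^+|\mathbf y|_v,\qquad h_{\mathbb P}(\mathbf y)=\sum_v\log|\mathbf y|_v\quad(\mathbf y\neq0).$$
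The same notation applies to the coefficient vector of a polynomial or a matrix. For $a,b\in K^*$ we put
$$\lambda_v(a)=\log^+|1/a|_v,\qquad\log\gcd\nolimits_S(a,b)=\sum_{v\notin S}\min\{\lambda_v(a),\lambda_v(b)\}.$$

The height extends to a norm on the finite-dimensional space $\OS\otimes\R$. We write $[x]$ for the image of an $S$-unit $x$ in this space. By Dirichlet's unit theorem, every $a\in K^*$ is the product of an $S$-unit and a number of height $O(1+\hS(a))$. A \emph{monomial} may have negative exponents and any nonzero coefficient.

\subsection{Sums of almost units}
We use the Subspace Theorem only through the following result.

\begin{Lemma}[Evertse]\label{ev}
Let $\mathbf y\in(K^*)^t$, and suppose that no proper nonempty subsum of $y_1+\cdots+y_t$ vanishes.
\begin{enumerate}[(i)]
\item If the full sum is nonzero, then for every place $w$ and every $\epsilon>0$,
$$\log|y_1+\cdots+y_t|_w\geq\log|\mathbf y|_w-\epsilon h(\mathbf y)-C(1+\hS(\mathbf y)),$$
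where $C$ depends only on $K,S,t,w,\epsilon$.
\item If the full sum is zero, then $h_{\mathbb P}(\mathbf y)\leq C(1+\hS(\mathbf y))$, where $C$ depends only on $K,S,t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is \cite[Theorem 2]{Ev84} for the set $S\cup\{w\}$, after clearing denominators. For (ii), normalize so that $y_t=1$. Apply (i) to the first $t-1$ terms with $\epsilon=1/(2|S|)$, and sum over $w\in S$.
\end{proof}

\subsection{Blocks}
We argue with sequences indexed by $\nu\to\infty$, and usually omit the index. The words \emph{fixed} and \emph{constant} mean independent of $\nu$.

\begin{Def}
Let $T\to\infty$. A sequence $\mathbf z=(z_1,\ldots,z_n)\in(\OS)^n$ is a \emph{block of size $T$} if the vectors $[z_l]/T$ converge and their limits are linearly independent over $\Q$. A \emph{small polynomial} for this block is a sequence of nonzero $f\in K[Z_1,\ldots,Z_n]$ of bounded degree with $h(f)=o(T)$.
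\end{Def}

For every fixed nonzero $\mathbf e\in\Z^n$, the ratio $h(\mathbf z^{\mathbf e})/T$ then has a positive limit. A block remains a block when $S$ is enlarged.

\begin{Lemma}\label{small}
Let $f$ be a small polynomial for a block $\mathbf z$ of size $T$. Then $f(\mathbf z)\neq0$ for large $\nu$, and:
\begin{enumerate}[(i)]
\item $\sum_{v\notin S}\log^+|f(\mathbf z)|_v=o(T)$;
\item $\lambda_w(f(\mathbf z))=o(T)$ for each fixed $w\notin S$;
\item if no term of the sequence $f$ is a monomial, then $\hS(f(\mathbf z))\gg T$ for large $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $f=\sum c_{\mathbf e}\mathbf Z^{\mathbf e}$ has fixed support. Each term $c_{\mathbf e}\mathbf z^{\mathbf e}$ has $\hS=o(T)$, while the quotient of two distinct terms has height $\gg T$. By Lemma \ref{ev}(ii), no nonempty subsum vanishes for large $\nu$. Lemma \ref{ev}(i) then gives, for each fixed place $w$,
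$$\log|f(\mathbf z)|_w\geq\max_{\mathbf e}\log|\mathbf z^{\mathbf e}|_w-o(T).$$
This proves (ii). Summing over $w\in S$ and using the product formula, we get $\hS(f(\mathbf z))\geq h_{\mathbb P}((\mathbf z^{\mathbf e})_{\mathbf e})-o(T)$, which proves (iii). The sum in (i) is at most $h(f)$.
\end{proof}

A \emph{system of blocks} is a list of $q\geq0$ blocks $\mathbf z^{(1)},\ldots,\mathbf z^{(q)}$ whose sizes satisfy $T_{j+1}=o(T_j)$.

\begin{Lemma}\label{decomp}
Let $\mathbf a=(a_1,\ldots,a_n)$ be a sequence in $(\OS)^n$. On a subsequence, there is a system of blocks such that each $a_i$ is the value of a fixed monomial at their coordinates. These coordinates lie in $\langle a_1,\ldots,a_n\rangle$. If $h(\mathbf a)\to\infty$, we may take $T_1=h(\mathbf a)$.
\end{Lemma}

\begin{proof}
If $h(\mathbf a)$ is bounded on a subsequence, we may take $\mathbf a$ constant by Northcott's theorem. Otherwise put $T_1=h(\mathbf a)$ and arrange that $[a_i]/T_1\to\omega_i$. The $\omega_i$ are not all zero, so the integer relations among them form a proper direct summand of $\Z^n$. After a unimodular change of coordinates, the first $n'\geq1$ coordinates form a block of size $T_1$ and the others have height $o(T_1)$. Apply induction to the others.
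\end{proof}

\subsection{Siegel's lemma and the product theorem}
We need Siegel's lemma in the form that provides a basis; see also \cite[Section 2.9]{BG}.

\begin{Lemma}[Bombieri, Vaaler \cite{BV}]\label{siegel}
Let $A$ be a matrix over $K$ with $N$ columns. Its kernel has a basis whose heights $h_{\mathbb P}$ sum to at most $N(h(A)+\log N+c_K)$, where $c_K$ depends only on $K$.
\end{Lemma}

\begin{Th}[Faltings' product theorem]\label{product}
Let $p\geq2$, $n_1,\ldots,n_p\geq1$ and $\sigma>0$. There is a constant $C$ with the following property. Let $\delta_1,\ldots,\delta_p$ be positive integers with $\delta_i\geq C\delta_{i+1}$. Let $F$ be a nonzero polynomial over $K$ in $p$ groups of $n_1,\ldots,n_p$ variables, of degree at most $\delta_i$ in the $i$th group. Suppose that every partial derivative of $F$ whose orders $e_i$ in the groups satisfy $\sum e_i/\delta_i\leq\sigma$ vanishes at $(\mathbf x_1,\ldots,\mathbf x_p)\in\prod K^{n_i}$. Then for some $i$ there is a nonzero polynomial $G$ over $K$ with
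$$G(\mathbf x_i)=0,\qquad\deg G\leq C,\qquad\delta_i\,h(G)\leq C(\delta_1+h(F)).$$
\end{Th}

See \cite[Section 3]{Fa} and the explicit version in \cite{Ev95}. The conclusion there is that some $\mathbf x_i$ lies on a proper subvariety with such bounds for its degree and height, defined over an extension of $K$ of bounded degree. To obtain $G$, take a hypersurface of comparable degree and height through that subvariety, and take the norm of its equation.

\section{Diophantine Approximation}
All our results rest on the following theorem. Case (b) is of the type treated in \cite{Le19,GW,Xi}, and we include it because the same proof applies.

\begin{Th}\label{core}
Let $f$ and $g$ be small polynomials for blocks $\mathbf x$ and $\mathbf y$ of sizes $T$ and $U$. Suppose that either
\begin{enumerate}[(a)]
\item $U=o(T)$, or
\item $\mathbf x=\mathbf y$, $T=U$, and $f$ and $g$ are coprime.
\end{enumerate}
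Put $\theta_v=\min\{\lambda_v(f(\mathbf x))/T,\ \lambda_v(g(\mathbf y))/U\}$. Then $\sum_{v\notin S}\theta_v\to0$.
\end{Th}

\begin{proof}
Let $\mathbf z=(z_1,\ldots,z_n)$ be $(\mathbf x,\mathbf y)$ in case (a) and $\mathbf x$ in case (b). Let $R_l\in\{T,U\}$ be the size of the block containing $z_l$. In both cases $f$ and $g$ are coprime in $K[Z_1,\ldots,Z_n]$. Since the $z_l$ are $S$-units, we may assume that no variable divides $f$ or $g$. Fix $d\geq1$ and $c>0$ with $\deg f,\deg g\leq d$ and $\sum_lh(z_l)/R_l\leq c$.

Suppose that $\sum_{v\notin S}\theta_v\geq\eta>0$ on a subsequence, and restrict to it. Fix $m\geq2$ so large that, with $\tau=1/(8nd\sqrt m)$,
\begin{equation}\label{choice}
\tau m\eta>3c.
\end{equation}

\emph{Step 1: the points.} We choose a sequence of tuples of indices $\nu_1<\cdots<\nu_m$ with $\nu_1\to\infty$. A subscript $\mu$ denotes the value at $\nu_\mu$, and limits now refer to this sequence of tuples. By taking each $\nu_\mu$ large in terms of its predecessors, we arrange that $T_\mu=o(U_{\mu+1})$ and
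\begin{equation}\label{disjoint}
\sum_{v\notin S}\max_\mu\theta_{\mu,v}\geq m\eta-o(1).
\end{equation}
Indeed, the functions $v\mapsto\theta_{\mu',v}$ with $\mu'<\mu$ are supported on a finite set of places. By Lemma \ref{small}(ii), the sum of $\theta_{\mu,v}$ over that set is less than $1/\nu_1$ once $\nu_\mu$ is large.

Take $mn$ variables $Z_{\mu,l}$. For $\mu\geq2$ put $r_{\mu,l}=\lfloor R_{\mu,l}/R_{1,l}\rfloor$, and make the unimodular change of variables
$$W_{1,l}=Z_{1,l},\qquad W_{\mu,l}=Z_{\mu,l}Z_{1,l}^{-r_{\mu,l}}\quad(\mu\geq2).$$
Let $w_{\mu,l}$ be the value of $W_{\mu,l}$ at the point $P=(\mathbf z_1,\ldots,\mathbf z_m)$. The vectors $[z_{\mu,l}]/R_{\mu,l}$ and $[z_{1,l}]/R_{1,l}$ have the same limit, and $r_{\mu,l}R_{1,l}/R_{\mu,l}\to1$. So $h(w_{\mu,l})=o(R_{\mu,l})$ for $\mu\geq2$. Put
$$D=T_m^2,\qquad L_{\mu,l}=\lfloor D/R_{\mu,l}\rfloor,\qquad a_\mu=\lfloor\tau D/T_\mu\rfloor,\qquad b_\mu=\lfloor\tau D/U_\mu\rfloor.$$
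The integers $L_{\mu,l},a_\mu,b_\mu$ tend to infinity and are $o(D)$. Moreover,
\begin{equation}\label{cone}
\sum_{\mu,l}L_{\mu,l}\,h(w_{\mu,l})\leq cD+o(D).
\end{equation}

\emph{Step 2: the auxiliary polynomial.} Write $i$ for a pair $(\mu,l)$. Let $V$ be the space of polynomials over $K$ of degree less than $L_i$ in each $W_i$, and let $N=\dim V$. Put
$$A_\mu=f_\mu(\mathbf Z_\mu)^{a_\mu},\qquad B_\mu=g_\mu(\mathbf Z_\mu)^{b_\mu}.$$
These are polynomials in $\mathbf W$. They are coprime as Laurent polynomials and no $W_i$ divides either of them, so they are coprime in $K[\mathbf W]$.

Fix $\mu$, and let $p_iL_i$ and $q_iL_i$ be the degrees of $A_\mu$ and $B_\mu$ in $W_i$. Both polynomials have degree at most $d\tau D/R_{\mu,l}$ in $Z_{\mu,l}$. Hence $p_i,q_i\leq2d\tau$ for $i=(\mu,l)$ and for $i=(1,l)$, and $p_i=q_i=0$ for all other $i$. Thus $\sum p_i$ and $\sum q_i$ are at most $4nd\tau=1/(2\sqrt m)$.

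The multiples of $A_\mu$ in $V$ and the multiples of $B_\mu$ in $V$ intersect in the multiples of $A_\mu B_\mu$. So their sum $V_\mu$ satisfies
\begin{align*}
\frac{\operatorname{codim}V_\mu}{N}&=1-\prod(1-p_i)-\prod(1-q_i)+\prod(1-p_i-q_i)\\
&\leq\Big(\sum p_i\Big)\Big(\sum q_i\Big)\leq\frac1{4m}.
\end{align*}
For the first inequality, consider independent trials in which the $i$th trial has two exclusive outcomes of probabilities $p_i$ and $q_i$. The alternating sum is the probability that each of the two outcomes occurs in some trial. It follows that $\dim\bigcap_\mu V_\mu\geq3N/4$.

Now consider the linear system
\begin{equation}\label{system}
F=A_\mu G_\mu+B_\mu H_\mu\qquad(1\leq\mu\leq m)
\end{equation}
in the $(2m+1)N$ coefficients of $F,G_\mu,H_\mu\in V$. Its matrix has height at most
$$\sum_\mu\big(a_\mu(h(f_\mu)+O(1))+b_\mu(h(g_\mu)+O(1))\big)=o(D),$$
and $\log N=O(\log D)$. By Lemma \ref{siegel}, the solution space has a basis whose heights sum to $o(ND)$. The components $F$ of this basis span a space containing $\bigcap V_\mu$, so at least $3N/4$ of them are nonzero. Therefore some solution $\Phi$ has $F\neq0$ and $h_{\mathbb P}(\Phi)=o(D)$. We scale one of its coordinates to $1$, so that $h(\Phi)=o(D)$.

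\emph{Step 3: nonvanishing.} Regard $F$ as a Laurent polynomial in $\mathbf Z$. The exponents of $Z_{\mu,l}$ in $F$ lie in an interval containing $0$ of length at most $mD/R_{\mu,l}$. Group the variables according to the blocks, so that there are $2m$ groups in case (a) and $m$ in case (b). To the group of a block of size $R$ attach the weight $\delta=\lceil nmD/R\rceil$. After multiplication by a product of variables, $F$ is a polynomial of degree at most $\delta$ in that group. All weights are $o(D)$, and in decreasing order their consecutive ratios tend to infinity.

Apply Theorem \ref{product} at $P$ with $\sigma=\tau/(4nm)$. If its vanishing hypothesis held infinitely often, then on a subsequence one of the blocks, say of size $R$, would be a zero of a nonzero polynomial of bounded degree and of height $o(D)/\delta=o(R)$. This contradicts Lemma \ref{small}.

Let $\partial^I=(\mathbf Z^I/I!)(\partial/\partial\mathbf Z)^I$. By the Leibniz rule, the monomial multiplier does not affect the vanishing hypothesis. So we eventually find a multi-index $I$, of order at most $\sigma\delta$ in each group, such that
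$$\xi=(\partial^IF)(P)\neq0.$$
The order of $I$ is at most $a_\mu/2$ in the variables of $\mathbf x_\mu$, and at most $b_\mu/2$ in those of $\mathbf y_\mu$.

\emph{Step 4: the product formula.} The operator $\partial^I$ multiplies $\mathbf Z^{\mathbf e}$ by the integer $\binom{\mathbf e}{I}$. For the monomials of $F$, this integer has absolute value at most $\exp(o(D))$. Writing the monomials in terms of $\mathbf W$ and using \eqref{cone}, we obtain
\begin{equation}\label{inS}
\sum_{v\in S}\log|\xi|_v\leq h(\Phi)+\sum_iL_i\,h(w_i)+o(D)\leq cD+o(D).
\end{equation}

Let $v\notin S$ and fix $\mu$. Expand $\partial^I(A_\mu G_\mu)$ by the Leibniz rule, treating $A_\mu$ as a product of $a_\mu$ copies of $f_\mu$. In each nonzero term, at least $a_\mu/2\geq\tau D/(3T_\mu)$ copies are not differentiated. The coordinates of $P$ are units at $v$, so
$$\log|\partial^I(A_\mu G_\mu)(P)|_v\leq\log^+|\Phi|_v+a_\mu\log^+|f_\mu|_v-\frac{\tau D}{3}\cdot\frac{\lambda_v(f_\mu(\mathbf x_\mu))}{T_\mu}.$$
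The analogous bound holds for $B_\mu H_\mu$. We use \eqref{system} for the $\mu$ that maximizes $\theta_{\mu,v}$, and find
$$\log|\xi|_v\leq\log^+|\Phi|_v+\sum_\mu\big(a_\mu\log^+|f_\mu|_v+b_\mu\log^+|g_\mu|_v\big)-\frac{\tau D}3\max_\mu\theta_{\mu,v}.$$
Sum over $v\notin S$, use \eqref{disjoint}, and add \eqref{inS}. The product formula gives
$$0\leq(c-\tau m\eta/3)D+o(D),$$
contrary to \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcd}]
Suppose that there is a sequence of counterexamples with $\delta\to0$. Then $T=h(\mathbf x)\to\infty$ and $U=1+h(\mathbf y)=o(T)$. We have
$$\log\gcd\nolimits_S(a^k,b^l)\leq\max\{kT,lU\}\sum_{v\notin S}\min\{\lambda_v(a)/T,\ \lambda_v(b)/U\},$$
so it suffices to show that the last sum tends to $0$ on a subsequence.

Each $x_i$ is an $S$-unit times a number of height $o(T)$. Apply Lemma \ref{decomp} to these $S$-units, and absorb all blocks but the first into the coefficients. Up to an $S$-unit, $a$ is then the value of a small polynomial at a block of size $T$. If $U$ is bounded on a subsequence, we may take $b$ constant and use Lemma \ref{small}(ii). Otherwise $b$ has the same description with a block of size $U$, and Theorem \ref{core}(a) applies.
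\end{proof}

For the applications we need a lower bound that is uniform in the exponents.

\begin{Cor}\label{indep}
Let a system of blocks be given. For $1\leq i\leq s$, let $a_i$ be the value of a small nonmonomial polynomial $f_i$ at one of the blocks, and let $R_i$ be the size of that block. Suppose that polynomials attached to the same block are pairwise coprime. Then there is a $c>0$ such that, for all large $\nu$ and all $\mathbf k\in\Z^s$,
$$\hS(a_1^{k_1}\cdots a_s^{k_s})\geq c\sum_i|k_i|R_i.$$
\end{Cor}

\begin{proof}
Put $\rho_{i,v}=\big|\log|a_i|_v\big|/R_i$ and $H=\sum|k_i|R_i$. By Lemma \ref{small}(iii), there is a $c>0$ with $\sum_{v\notin S}\rho_{i,v}\geq2c$ for all $i$ and all large $\nu$. Real numbers $b_i$ satisfy
$$\Big|\sum b_i\Big|\geq\sum|b_i|-2\sum_{i<j}\min\{|b_i|,|b_j|\},$$
as one sees by singling out the largest $|b_i|$. Taking $b_i=k_i\log|a_i|_v$ and summing over $v\notin S$ gives
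$$\hS(a_1^{k_1}\cdots a_s^{k_s})\geq2cH-2H\sum_{i<j}\sum_{v\notin S}\min\{\rho_{i,v},\rho_{j,v}\}.$$
The double sum does not depend on $\mathbf k$. It tends to $0$ by Theorem \ref{core} and Lemma \ref{small}(i).
\end{proof}

\section{Sumsets of Multiplicative Groups}

We first show that relations among values come from relations among polynomials.

\begin{Lemma}\label{lift}
Let $\mathbf z$ be the tuple of all coordinates of a system of blocks, and let $F_1,\ldots,F_s$ be fixed nonzero Laurent polynomials over $K$. For all large $\nu$, the $F_i(\mathbf z)$ are nonzero, and every $\mathbf k\in\Z^s$ with $\prod F_i(\mathbf z)^{k_i}\in\OS$ makes $\prod F_i^{k_i}$ a monomial.
\end{Lemma}

\begin{proof}
Let $G$ be a fixed nonconstant polynomial, and consider the largest block whose variables occur in $G$. Let $G^*$ be obtained by substituting the values of the smaller blocks. By induction on the number of blocks, no nonzero coefficient is lost for large $\nu$. So $G^*$ is a small polynomial for that block, and $G(\mathbf z)\neq0$ by Lemma \ref{small}.

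Write each $F_i$ as a monomial times a product of powers of $G_1,\ldots,G_r$, where the $G_j$ are pairwise nonassociate irreducible polynomials and are not monomials. Enlarge $S$ so that the coefficients of the monomial factors are $S$-units. No variable divides $G_j$, so $G_j^*$ is not a monomial.

Suppose that $G_j$ and $G_{j'}$, $j\neq j'$, have the same largest block, and let $Z$ be a variable of that block. In the polynomial ring of this block and the smaller ones, the ideal $(G_j,G_{j'})$ contains a nonzero polynomial free of $Z$. For large $\nu$ it remains nonzero after the substitution, so no common factor of $G_j^*$ and $G_{j'}^*$ involves $Z$. Hence $G_j^*$ and $G_{j'}^*$ are coprime.

Corollary \ref{indep} now shows that each $G_j$ has exponent $0$ in $\prod F_i^{k_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Choose $K$ and $S$ with $\Gamma\subset\OS$. Suppose that a sequence of tuples gives pairwise distinct lattices. We may assume that each $a_i$ has a fixed number of summands. Applying Lemma \ref{decomp} to all the summands, we get $a_i=F_i(\mathbf z)$, where the $F_i$ are fixed and the coordinates of $\mathbf z$ lie in $\Gamma$. By Lemma \ref{lift}, for large $\nu$ the lattice consists of those $\mathbf k$ for which $\prod F_i^{k_i}$ is a monomial with coefficient in $\Gamma$. This does not depend on $\nu$, a contradiction.
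\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The converse is clear in case (i). In case (ii), a nonzero power of each $a_jb_j$ is a product of powers of the corresponding sums, and we substitute this into a suitable power of the given relation.

For the direct statement, note that there are only countably many cyclotomic binomials and pairs. It therefore suffices to show that every sequence of distinct tuples with minimally dependent sums has a subsequence of the required form, for some fixed finite $\mathcal B$ and $\mathcal E$.

Choose $K$ and $S$ with $\Gamma\Delta\subset\OS$. By Lemma \ref{decomp}, we may write $y_i/x_i=M_i(\mathbf z)$ with fixed monomials $M_i=c_i\mathbf Z^{\mathbf e_i}$. For each $\nu$ choose a nontrivial relation
\begin{equation}\label{rel}
\prod_{i=1}^m(x_i+y_i)^{k_i}=1.
\end{equation}
By minimality, all $k_i$ are nonzero. By Lemma \ref{lift}, $\prod(1+M_i)^{k_i}$ is a monomial for large $\nu$.

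If $\mathbf e_i=0$, then $y_i/x_i$ is constant. Since $\Gamma\cap\Delta$ is finite, the pair $(x_i,y_i)$ takes only finitely many values, and we put them in $\mathcal E$. The tuples are distinct, so some $\mathbf e_i$ is nonzero.

Partition the indices with $\mathbf e_i\neq0$ into classes, putting $i$ and $j$ together if $M_i$ and $M_j$ are multiplicatively dependent. Suppose that $1+M_i$ and $1+M_j$ have a common nonmonomial factor. Their Newton polytopes are then parallel segments, so $M_i^eM_j^{e'}$ is constant for some nonzero integers $e,e'$. Evaluating at a common zero shows that this constant is $\pm1$. So $i$ and $j$ lie in the same class. It follows that $\prod_{i\in I}(1+M_i)^{k_i}$ is a monomial for each class $I$.

The $M_i$ with $i\in I$ generate a group of rank one. Let $M=\prod_{i\in I}M_i^{l_i}$ generate it modulo torsion, so that $M_i=\zeta_iM^{n_i}$ with roots of unity $\zeta_i$ and $n_i\neq0$. Put
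$$a_I=\prod_{i\in I}x_i^{l_i},\qquad b_I=\prod_{i\in I}y_i^{l_i},\qquad\xi_i=x_ia_I^{-n_i}\in\Gamma,\qquad\eta_i=y_ib_I^{-n_i}\in\Delta.$$
Then $\eta_i=\zeta_i\xi_i$, so a positive power of $\xi_i$ lies in $\Gamma\cap\Delta$. Hence $\xi_i$ and $\eta_i$ are roots of unity in $K$, and we may take them constant. The pairs indexed by $I$ are thus the value at $(a_I,b_I)$ of the fixed binomials
$$B_i=\xi_iX^{n_i}+\eta_iY^{n_i}=\xi_iX^{n_i}\big(1+\zeta_i(Y/X)^{n_i}\big).$$

The function $\prod_{i\in I}(1+\zeta_iW^{n_i})^{k_i}$ becomes a monomial under the substitution $W=M$, so it has no zero or pole in $\bar\Q^*$. Therefore $\prod_{i\in I}B_i^{k_i}$ is a monomial. Write $B_i=(XY)^{\min\{n_i,0\}}B_i'$, where $B_i'$ is a cyclotomic binomial with exponent $|n_i|$. The $B_i'$ are prime to $XY$, so $\prod_{i\in I}(B_i')^{k_i}$ is constant. Its value at $(1,0)$ is a root of unity. After multiplying $\mathbf k$ by the number of roots of unity in $K$, we have
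$$\prod_{i\in I}B_i^{k_i}=(XY)^{w_I}$$
for every class $I$.

If some $w_I$ is $0$, the sums indexed by $I$ are dependent. By minimality $I$ contains all the indices, and we are in case (i). Otherwise every class is twisted, and \eqref{rel} reads
$$\prod_{\mathbf e_i=0}(x_i+y_i)^{k_i}\prod_I(a_Ib_I)^{w_I}=1.$$
This is case (ii).
\end{proof}

\begin{Cor}\label{three}
Let $\Gamma,\Delta$ be as in Theorem \ref{class}. With finitely many exceptions, three pairs with minimally dependent sums satisfy one of the following after a permutation.
\begin{enumerate}[(i)]
\item $(x_2,y_2)=\xi\cdot(x_1,-y_1)$ and $(x_3,y_3)=\xi'\cdot(x_1^2,-y_1^2)$ for roots of unity $\xi,\xi'$.
\item $x_2x_3=y_2y_3$ is a root of unity, and $x_1+y_1$ and $x_2y_2$ are multiplicatively dependent.
\end{enumerate}
\end{Cor}

\begin{proof}
The zeros of $B_i$ in the variable $Y/X$ are simple, and form a coset $C_i$ of the group of $|n_i|$th roots of unity. An identity $\prod B_i^{k_i}=(XY)^w$ gives $\sum k_i\mathbf 1_{C_i}=0$ and $w=\sum_{n_i<0}k_in_i$. In particular it involves at least two binomials.

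In case (ii) of Theorem \ref{class} we therefore have $q=1$. If $r=0$, then $a_1b_1$ is a root of unity, which leaves finitely many tuples. If $r=1$, then $C_2=C_3$, and $w\neq0$ forces $n_3=-n_2$. This gives (ii).

Consider case (i) of Theorem \ref{class}. If two cosets coincide, then all three do. Two of the binomials then differ by a root of unity, contrary to minimality. So the cosets are distinct. Let $C_3$ be one of the largest. It is covered by $C_1$ and $C_2$, and each of them contains at most half of it. So they cut out complementary halves, and $k_1=k_2=-k_3$. The equation $\sum k_i\mathbf 1_{C_i}=0$ then forces $C_1,C_2\subset C_3$. Hence $|n_3|=2|n_1|=2|n_2|$. Since $w=0$, the $n_i$ have the same sign, and we get (i).
\end{proof}

\section{Linear Recurrence Sequences}
Throughout this section, $K$ contains the roots and coefficients of \eqref{lrs}, and the roots are $S$-units. We begin with the two criteria for admissibility.

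\begin{Lemma}\label{adm}
Let $d\geq2$. Then $u$ is admissible if the quotients of its roots generate a torsion-free group, or if $u$ is nondegenerate and its roots form a full set of conjugates over some number field.
\end{Lemma}

\begin{proof}
In both cases the roots have distinct images in $\langle\alpha_1,\ldots,\alpha_d\rangle\otimes\R$. Choose a linear form $\varphi$ whose minimum on their convex hull is attained exactly on an edge. The quotients of the roots on this edge generate a group of rank one. In the first case this group is torsion-free, hence cyclic. In the second case the Galois group acts linearly and permutes the roots transitively, so every root is a vertex. The edge then contains just two roots, and the group is again cyclic.
\end{proof}

The next lemma rules out the polynomial identities that could give relations among the terms.

\begin{Lemma}\label{noid}
Let $P(n,Y)\in K(n)[Y]$ have positive degree in $Y$ and satisfy $P(n,0)=1$. Let $\gamma\in\OS$ not be a root of unity. Fix $s\geq1$, nonzero integers $\kappa_1,\ldots,\kappa_s$ and positive integers $r_1,\ldots,r_s$. There is no sequence of tuples of distinct integers $n_i\to\infty$ such that $n_i/n_j\to1$ whenever $r_i=r_j$, and
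\begin{equation}\label{id}
\prod_{i=1}^sP(n_i,\gamma^{n_i}Y^{r_i})^{\kappa_i}=1\quad\text{in }K(Y).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that there is one. We may assume that each difference $n_i-n_j$ is constant or tends to $\pm\infty$.

Write $\log P(n,Y)=\sum_{l\geq1}c_l(n)Y^l$ with $c_l\in K(n)$, and let $\mathcal L=\{l:c_l\neq0\}$. The function $-lc_l$ is the $l$th power sum of the reciprocal roots of $P$. By the Vandermonde determinant, $\mathcal L$ contains one of any $\deg_YP$ consecutive positive integers.

Put $r=\min r_i$ and $I=\{i:r_i=r\}$. Call $l\in\mathcal L$ \emph{good} if $lr/r_i\notin\mathcal L$ for all $i\notin I$. By descent, every element of $\mathcal L$ is a good element times a product of ratios $r_i/r$. If there were only finitely many good elements, the elements of $\mathcal L$ would involve only finitely many primes. This is impossible for a set of positive lower density. So there are infinitely many good $l$. For each of them, the coefficient of $Y^{lr}$ in the logarithm of \eqref{id} gives
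\begin{equation}\label{coef}
\sum_{i\in I}\kappa_ic_l(n_i)\gamma^{ln_i}=0.
\end{equation}

For fixed $l$ and large $\nu$, a minimal vanishing subsum of $\sum_{i\in I}\kappa_i\gamma^{ln_i}$ can involve only indices with constant differences, by Lemma \ref{ev}(ii). It then makes $\gamma^l$ a root of one of finitely many nonzero Laurent polynomials that do not depend on $l$. So we can fix a good $l$ such that no nonempty subsum of $\sum_{i\in I}\kappa_i\gamma^{ln_i}$ vanishes for large $\nu$.

On a subsequence, a fixed set $J\subset I$ gives a minimal vanishing subsum of \eqref{coef}. Choose $j\in J$ and put $n=n_j$. The terms of \eqref{coef} have $\hS=O(\log n)$, so Lemma \ref{ev}(ii) gives $n_i-n=O(\log n)$ for $i\in J$. Fix a complex embedding of $K$. Then $c_l(n_i)/c_l(n)=1+O(n^{-1}\log n)$, and the numbers $y_i=\kappa_i\gamma^{l(n_i-n)}$ satisfy
$$\Big|\sum_{i\in J}y_i\Big|\ll\frac{\log n}{n}\max_{i\in J}|y_i|.$$
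On the other hand, $h(\mathbf y)=O(\log n)$ and $\hS(\mathbf y)=O(1)$. By Lemma \ref{ev}(i), the left side is at least $n^{-1/2}\max|y_i|$ for large $\nu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
Enlarge $K$ and $S$ so that $\Gamma\subset\OS$, and suppose that there is a sequence of relations with $n_s\to\infty$. We may assume that each $n_i$ is constant or tends to infinity. Enlarging $S$ again, we discard the constant indices. We are left with distinct $n_i\to\infty$ and vectors $\mathbf k\neq0$ such that
\begin{equation}\label{zero}
\hS\Big(\prod u(n_i)^{k_i}\Big)=0.
\end{equation}
Arrange that all ratios $n_i/n_j$ converge in $[0,\infty]$. Put $i$ and $j$ in the same class if this limit is finite and nonzero.

\emph{A block for each class.} Fix a class $I$, let $T$ be one of the $n_i$ with $i\in I$, and put $\vartheta_i=\lim n_i/T>0$ for $i\in I$. Let $(\omega_b)_b$ be a basis of the group $\sum_{i\in I}\Z\vartheta_i\subset\R$, and write $\vartheta_i=\sum_b\ell_{ib}\omega_b$. With $t_b=\lfloor\omega_bT\rfloor$ we have $n_i-\sum_b\ell_{ib}t_b=o(T)$.

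Let $(\beta_a)_a$ be a basis of $\langle\alpha_1,\ldots,\alpha_d\rangle$ modulo torsion, and write $\alpha_\rho=\zeta_\rho\prod_a\beta_a^{E_{\rho a}}$ with roots of unity $\zeta_\rho$. The vectors $\omega_b[\beta_a]$ are linearly independent over $\Q$, so the numbers $z_{ab}=\beta_a^{t_b}$ form a block $\mathbf z$ of size $T$. For $i\in I$ put
$$f_i(\mathbf Z)=\sum_\rho p_\rho(n_i)\alpha_\rho^{n_i}\prod_{a,b}(Z_{ab}/z_{ab})^{E_{\rho a}\ell_{ib}}.$$
Then $f_i(\mathbf z)=u(n_i)$, and the coefficients of $f_i$ have height $o(T)$.

Factor the $f_i$ over $K$, normalizing each irreducible factor to have a coefficient equal to $1$. The factors have height $o(T)$ by Gelfond's inequality \cite[Section 1.6]{BG}. On a subsequence, therefore,
$$f_i=c_i\mathbf Z^{\mathbf e_i}\prod_jg_j^{m_{ij}},$$
where $h(c_i)=o(T)$, the $\mathbf e_i$ and $m_{ij}$ are fixed, and the $g_j$ are pairwise coprime small nonmonomial polynomials.

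\emph{The rows of $(m_{ij})$ are linearly independent.} If not, there is a fixed nonzero integer vector $(\kappa_i)_{i\in I}$ such that $\prod f_i^{\kappa_i}$ is a monomial for all $\nu$. Approximating $(\omega_b)$ by a rational vector and clearing denominators, we choose integers $q_b$ such that $r_i=\sum_b\ell_{ib}q_b>0$, and such that $r_i=r_j$ only if $\vartheta_i=\vartheta_j$. The substitution $Z_{ab}=z_{ab}Y_a^{q_b}$ turns $f_i$ into
$$\sum_\rho p_\rho(n_i)\alpha_\rho^{n_i}\mathbf Y^{r_i\mathbf E_\rho}.$$

Let $\varphi$ be as in the definition of admissibility. The roots at which $\varphi$ is smallest can be written as $\alpha\gamma^j$, $j\in J$, where $\gamma$ generates the infinite cyclic group of their quotients and $\{0\}\subsetneq J\subset\Z_{\geq0}$. Let $\tilde p_j$ be the coefficient of the root $\alpha\gamma^j$ in \eqref{lrs}, and put
$$P(n,Y)=\sum_{j\in J}\frac{\tilde p_j(n)}{\tilde p_0(n)}Y^j.$$
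Let $\mathbf E\neq0$ be the exponent vector of $\gamma$ in the basis $(\beta_a)$, and set $Y=\mathbf Y^{\mathbf E}$. Give $Y_a$ the weight $\varphi(\beta_a)$. The part of lowest weight of the transformed $f_i$ is a monomial times $P(n_i,\gamma^{n_i}Y^{r_i})$. Parts of lowest weight multiply, so $\prod P(n_i,\gamma^{n_i}Y^{r_i})^{\kappa_i}$ is a monomial. Its value at $Y=0$ is $1$, so it equals $1$. This contradicts Lemma \ref{noid}, applied to the indices with $\kappa_i\neq0$.

\emph{Conclusion.} For each class we now have $\sum_j|\sum_{i\in I}k_im_{ij}|\gg\sum_{i\in I}|k_i|$. The blocks of the different classes form a system of blocks. Apply Corollary \ref{indep} to all the $g_j$ of all the classes. Since the factors $c_i^{k_i}$ have height $o(|k_i|n_i)$, we obtain
$$\hS\Big(\prod u(n_i)^{k_i}\Big)\gg\sum_i|k_i|n_i>0$$
for large $\nu$. This contradicts \eqref{zero}.
\end{proof}

Finally, we give a counting estimate that does not require admissibility.

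\begin{Cor}\label{count}
Let $u$ be simple and nondegenerate with $d\geq2$. The number of integer tuples in $(M,M+N]^s$ for which $u(n_1),\ldots,u(n_s)$ are minimally dependent is $O(N^{\lfloor s/2\rfloor})$, uniformly in $M\geq0$ and $N\geq1$.
\end{Cor}

\begin{proof}
We claim that there are a constant $C$ and finitely many lines in $\Q^2$, none parallel to an axis, with the following property. In every such tuple, if $n_i>C$, then $(n_i,n_j)$ lies on one of the lines for some $j\neq i$. Given the claim, join $i$ and $j$ in this situation. An isolated vertex of the resulting graph allows $O(1)$ choices, and every other component allows $O(N)$ choices. There are at most $\lfloor s/2\rfloor$ components of the second kind, and the bound follows.

Suppose that the claim fails. As there are only countably many lines, after a permutation there is a sequence of tuples with $n_1\to\infty$ in which each $(n_1,n_j)$, $j\neq1$, eventually avoids any given line not parallel to an axis. Apply Lemma \ref{decomp} to the numbers $\alpha_\rho^{n_i}$, so that $u(n_i)=F_i(\mathbf z)$ with fixed $F_i$. By nondegeneracy, the monomials representing the $\alpha_\rho^{n_1}$ have distinct exponents, so $F_1$ is not a monomial.

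All exponents in a nontrivial relation are nonzero. By Lemma \ref{lift}, $F_1$ therefore shares a nonmonomial factor with some $F_j$, $j\neq1$. An edge of the Newton polytope of this factor is parallel to an edge of the Newton polytope of $F_1$, and to one of $F_j$. Hence
$$(\alpha_\rho/\alpha_{\rho'})^{en_1}(\alpha_\sigma/\alpha_{\sigma'})^{e'n_j}$$
is constant for some $\rho\neq\rho'$, $\sigma\neq\sigma'$ and nonzero integers $e,e'$. Neither quotient is a root of unity, so $(n_1,n_j)$ lies on a fixed line not parallel to an axis. This is a contradiction.
\end{proof}

\begin{thebibliography}{BHOS25}

\bibitem[BHOS25]{BHOS}
A.~B\'erczes, L.~Hajdu, A.~Ostafe, and I.~E. Shparlinski, \emph{Multiplicative dependence in linear recurrence sequences}, arXiv:2501.17365.

\bibitem[BL26]{BL}
Yu.~Bilu and F.~Luca, \emph{Multiplicative dependence in the sumset of multiplicative groups}, arXiv:2607.28857.

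\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BV83]{BV}
E.~Bombieri and J.~Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.

\bibitem[BCZ03]{BCZ}
Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[CZ05]{CZ}
P.~Corvaja and U.~Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[Eve84]{Ev84}
J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem[Eve95]{Ev95}
J.-H. Evertse, \emph{An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma}, Acta Arith. \textbf{73} (1995), 215--248.

\bibitem[Fal91]{Fa}
G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

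\bibitem[GW20]{GW}
N.~Grieve and J.~T.-Y. Wang, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.

\bibitem[Lev19]{Le19}
A.~Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem[Lev26]{Le26}
A.~Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

\bibitem[LZ13]{LZ}
F.~Luca and V.~Ziegler, \emph{Multiplicative relations on binary recurrences}, Acta Arith. \textbf{161} (2013), 183--199.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem[Voj91]{Vo}
P.~Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. (2) \textbf{133} (1991), 509--548.

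\bibitem[Xia21]{Xi}
Z.~Xiao, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, arXiv:2110.01751.

\end{thebibliography}

\end{document}
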